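\documentclass[openany]{amsbook}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\IN}{\mathbb N}
\newcommand{\II}{\mathbb I}
\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Cld}{\mathsf{Cld}}
\newcommand{\Lin}{\mathsf{Lin}}

\numberwithin{section}{chapter}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\keywords{Free topological group, direct limit, $k$-space, Ascoli space, fan, free linear topological space.}
\subjclass[2020]{Primary 22A05; 54D50; 54H11; Secondary 46A99; 54A35; 54D15; 54D55}

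\title[Fans and direct limits]{Fans, direct limits and the $k$-space property\\ in free topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Tychonoff space $X$ has the \emph{majorant property} if for any continuous functions $f_n:X^n\to\IR$, $n\in\IN$, there is a continuous function $h:X\to[0,\infty)$ such that each $f_n$ is bounded on each set $\{h\le j\}^n$. We prove that the free topological group $F(X)$ is the direct limit of its sets of words of bounded length if and only if either $X$ is a $P$-space, or $X$ has the majorant property and all its finite powers are normal. This solves, for the groups $F(X)$, a problem posed by Pestov and Tkachenko in 1985. As an application we determine all Tychonoff spaces whose free topological group, or free linear topological space, is a $k$-space or a sequential space. We also obtain criteria for the Ascoli property and for free Abelian topological groups.
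\end{abstract}

\maketitle
\tableofcontents

\chapter{Introduction and survey of main results}

We single out one property of a space $X$ which, together with the normality of its finite powers, decides whether the topology of the free topological group $F(X)$ is determined by the words of bounded length. This leads to a description of all spaces $X$ for which $F(X)$ is a $k$-space. Throughout, spaces are Tychonoff.

\begin{definition}
Let $\F$ be a family of continuous real-valued functions, each defined on some finite power of a space $X$. A continuous function $h:X\to[0,\infty)$ is a {\em majorant} of $\F$ if for every $f:X^n\to\IR$ in $\F$ and every $j\in\IN$ the function $f$ is bounded on $\{x\in X:h(x)\le j\}^n$. The space $X$ has the {\em majorant property} if every countable family $\F$ of this kind has a majorant.
\end{definition}

For functions of one variable this condition amounts to the $\sigma$-property of the Riesz space $C(X)$, studied by Hager \cite{Hag}.

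Write $|g|$ for the length of the reduced word representing $g\in F(X)$, and put $F_n(X)=\{g:|g|\le n\}$. The group $F(X)$ has the {\em direct limit property} if a set $C\subset F(X)$ is closed whenever $C\cap F_n(X)$ is closed in $F_n(X)$ for all $n$. The same terminology applies to the free Abelian topological group $A(X)$. A stronger requirement, going back to Mal'tsev \cite{Mal}, is that the multiplication map
$$p_X:M(X)=\bigoplus_{n\in\w}(X\oplus X^{-1})^n\to F(X)$$
be quotient.

The direct limit property holds for compact spaces (Graev \cite{Gra}), for $k_\w$-spaces (Mack, Morris and Ordman \cite{MMO}) and for $P$-spaces, that is, spaces whose $G_\delta$-sets are open (Tkachenko, see \cite[\S7.4]{AT}). In 1985 Pestov and Tkachenko \cite{PT} asked for a characterization of the spaces whose free (Abelian) topological groups have this property; see also \cite{Sip} and \cite[Ch.~7]{AT}. The closest earlier results answer the question within three classes of spaces. The group $F(X)$ has the direct limit property:
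\begin{itemize}
\item for pseudocompact $X$, iff all finite powers of $X$ are normal and countably compact (Tkachenko \cite{Tk});
\item for metrizable $X$, iff $X$ is either discrete or locally compact and separable (Pestov and Yamada \cite{PY});
\item for countable $X$ with one non-isolated point, iff the neighborhoods of this point form a $P$-filter (Sipacheva, see \cite{Sip}).
\end{itemize}
Our main theorem settles the problem for $F(X)$ with no restriction on $X$.

\begin{theorem}\label{t:main}
For a Tychonoff space $X$ the following conditions are equivalent:
\begin{enumerate}
\item[\textup{1)}] $F(X)$ has the direct limit property.
\item[\textup{2)}] $F(X)$ contains no escaping fan.
\item[\textup{3)}] Either $X$ is a $P$-space, or $X$ has the majorant property and all finite powers of $X$ are normal.
\end{enumerate}
If $X$ is not a $P$-space, they are also equivalent to:
\begin{enumerate}
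\item[\textup{4)}] The map $p_X:M(X)\to F(X)$ is quotient.
\end{enumerate}
\end{theorem}

Condition (2) uses the language of Banakh \cite{Ban}. A family of sets is {\em compact-finite} if each compact set meets only finitely many of its members. A {\em $\Cld^\w$-fan} is a countable compact-finite family of closed sets that is not locally finite. It is {\em strong} if its members have open neighborhoods forming a compact-finite family. It is {\em strict} if, in addition, each member is functionally separated from the complement of its neighborhood.

\begin{definition}\label{d:esc}
A countable family of closed subsets of $F(X)$ is {\em escaping} if for each $n$ only finitely many of its members contain an element $g$ with $|g|\le n$. An {\em escaping fan} is an escaping family that is not locally finite.
\end{definition}

Next we turn to the $k$-space property. Arhangel'skii, Okunev and Pestov \cite{AOP} proved that for a metrizable space $X$ the group $F(X)$ is a $k$-space exactly when $X$ is discrete or a $k_\w$-space. Banakh \cite{Ban} extended this to $\mu$-complete spaces with a compact-countable $k$-network; related results are in \cite{LLL1}. The fans used there consist of finite sets built from convergent sequences, and the network hypothesis supplies these sequences. Escaping fans can be built without convergent sequences, so we can drop all hypotheses on $X$. Discrete spaces may be ignored, since their free groups are discrete.

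\begin{theorem}\label{t:k}
For a non-discrete Tychonoff space $X$ the following conditions are equivalent:
\begin{enumerate}
\item[\textup{1)}] $F(X)$ is a $k$-space (resp.\ sequential).
\item[\textup{2)}] All finite powers of $X$ are $k$-spaces (resp.\ sequential) and $F(X)$ contains no strong $\Cld^\w$-fan.
\item[\textup{3)}] All finite powers of $X$ are normal $k$-spaces (resp.\ normal and sequential) and $X$ has the majorant property.
\end{enumerate}
\end{theorem}

When $F(X)$ is normal, the same method handles two weaker properties. A space $Z$ is a {\em $k_\IR$-space} if real functions that are continuous on all compact subsets of $Z$ are continuous. It is {\em Ascoli} if all compact subsets of $C_k(Z)$, the space of continuous real functions with the compact-open topology, are equicontinuous. It is {\em $\mu$-complete} if its functionally bounded subsets have compact closures.

\begin{theorem}\label{t:Asc}
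Let $X$ be a non-discrete $\mu$-complete space such that $F(X)$ is normal. Then $F(X)$ is Ascoli (resp.\ a $k_\IR$-space) if and only if $X$ has the majorant property and all finite powers of $X$ are Ascoli (resp.\ $k_\IR$-spaces).
\end{theorem}

This theorem applies to all spaces with Lindel\"of finite powers. By \cite[7.6.7]{AT} it also applies to all paracompact $\sigma$-spaces.

The $k$-space property of the free linear topological space $\Lin(X)$ was studied for $k_\w$-spaces in \cite{GM}, for generalized metric spaces in \cite{Ban,LLL2}, and for pseudocompact spaces in \cite{DL}. Here too we obtain a complete answer.

\begin{theorem}\label{t:Lin}
For a Tychonoff space $X$ the following conditions are equivalent:
\begin{enumerate}
\item[\textup{1)}] $\Lin(X)$ is a $k$-space (resp.\ sequential).
\item[\textup{2)}] All finite powers of $X$ are normal $k$-spaces (resp.\ normal and sequential) and $X$ has the majorant property.
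\end{enumerate}
\end{theorem}

For Abelian groups our result is partial. Recall that a space is {\em cosmic} if it has a countable network.

\begin{theorem}\label{t:A}
\begin{enumerate}
\item[\textup{1)}] For a cosmic space $X$ the group $A(X)$ has the direct limit property if and only if $X$ has the majorant property.
\item[\textup{2)}] For a paracompact $\sigma$-space $X$ the group $A(X)$ is a $k$-space if and only if $X=Y\oplus D$, where $D$ is discrete and $F(Y)$ is a $k$-space.
\end{enumerate}
\end{theorem}

In Chapter~\ref{ch:ex} we show that the alternative ``discrete or $k_\w$'' of \cite{AOP,Ban} fails in ZFC for a $\sigma$-compact space with a single non-isolated point. For countable spaces this alternative is independent of ZFC. We leave two questions open.

\begin{problem}
For which Tychonoff spaces $X$ does $A(X)$ have the direct limit property? Does Theorem~\ref{t:Asc} hold without the normality of $F(X)$?
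\end{problem}

\chapter{Some notation and general tools}

\section{Notation and known facts}

We write $\IN=\w\setminus\{0\}$, $\II=[0,1]$ and $t^+=\max\{t,0\}$. Free groups are taken in the sense of Markov, and linear spaces are real. The letter $G$ stands for any of the functors $F$, $A$, $\Lin$. For $g$ in $A(X)$ or $\Lin(X)$, let $|g|$ be the sum of the absolute values of its coefficients. With this convention, Definition~\ref{d:esc} makes sense in each $G(X)$. The {\em support} of $g$ is the set of points of $X$ occurring in its reduced form. As a set, $G(X)$ is contained in the Hausdorff space $G(\beta X)$, and this inclusion is continuous.

We use the following facts. Those on free groups can be found in \cite[Ch.~7]{AT}, and those on $\Lin(X)$ in \cite{GM} and \cite[Ch.~10]{Ban}.
\begin{enumerate}
\item[(F1)] The sets $\{g:|g|\le n\}$ are closed in $F(X)$ and in $A(X)$. The function $|\cdot|$ is bounded on each compact subset of $G(X)$. If $X$ is $\mu$-complete, then the supports of all elements of a compact subset of $F(X)$ or $A(X)$ lie in one compact subset of $X$.
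\item[(F2)] The map $(x_1,\dots,x_n)\mapsto x_1\cdots x_n$ is a closed embedding of $X^n$ into $F(X)$. The group $A(X)$ also contains a closed copy of $X^n$, and is a closed topological subgroup of $\Lin(X)$.
\item[(F3)] The canonical homomorphism $F(X)\to A(X)$ is open, and $A(X\oplus Y)\cong A(X)\times A(Y)$.
\item[(F4)] If $Y$ is a $k_\w$-space, then $p_Y$ is quotient \cite{MMO}.
\item[(F5)] If $X$ is a $P$-space, then so is $F(X)$.
\item[(F6)] If $X$ is discrete and uncountable, then $\Lin(X)$ is not a $k$-space.
\end{enumerate}
From \cite[Ch.~1 and~3]{Ban} we take the following.
\begin{enumerate}
\item[(F7)] There are no $\Cld^\w$-fans in $k$-spaces and no strict $\Cld^\w$-fans in Ascoli spaces. Every $k_\IR$-space is Ascoli. An Ascoli space whose compact subsets are finite is discrete; in particular, so is an Ascoli $P$-space.
\end{enumerate}

A space $X$ fails to be a $P$-space exactly when it has a non-open zero-set. Whenever $X$ is not a $P$-space, we therefore fix a point $e\in X$ and a continuous function $\rho:X\to\II$ such that
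\begin{equation}\label{eq:rho}
\rho(e)=0\quad\mbox{and}\quad e\in\overline{\{z\in X:\rho(z)>0\}}.
\end{equation}
Note that $e$ is a letter, not the identity of $F(X)$.

\section{Escaping families}

\begin{lemma}\label{l:esc}
Each escaping fan in $G(X)$ is a $\Cld^\w$-fan. In $F(X)$ it is strong, and it is strict if $F(X)$ is normal. If $F(X)$ or $A(X)$ has the direct limit property, then that group contains no escaping fan.
\end{lemma}

\begin{proof}
Let $(C_t)$ be an escaping family of non-empty sets, and let $n_t=\inf\{|g|:g\in C_t\}$. By (F1), the sets $U_t=\{g:|g|\ge n_t\}\supset C_t$ form a compact-finite family, and in $F(X)$ they are open. This gives the first two assertions. Under the direct limit property the union of any subfamily of $(C_t)$ is closed. Since $(C_t)$ is point-finite, it is then locally finite.
\end{proof}

\begin{lemma}\label{l:closed}
Let $P\subset X^r$, let $\bar P$ be its closure in $(\beta X)^r$, and let $w:\bar P\to G(\beta X)$ be a continuous map with $w^{-1}(G(X))=P$. Then $w(P)$ is closed in $G(X)$.
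\end{lemma}

\begin{proof}
The set $w(P)$ is the trace on $G(X)$ of the compact set $w(\bar P)\subset G(\beta X)$.
\end{proof}

A {\em prenorm} on a group is a non-negative function $N$ that vanishes at the identity and satisfies $N(g^{-1})=N(g)$ and $N(gh)\le N(g)+N(h)$.

\begin{lemma}\label{l:W}
Assume that $G(X)$ contains no escaping fan. Let $(C_t)$ be an escaping family whose members do not contain the identity. Then there are neighborhoods $W_i$ of the identity and continuous prenorms $N_i$, $i\in\IN$, such that $\{N_i<1\}\subset W_i$ and every product $W_1^2W_2^2\cdots W_k^2$ misses $\bigcup_tC_t$. In $\Lin(X)$ the sets $W_i$ can be chosen balanced.
\end{lemma}

\begin{proof}
The complement $W_0$ of $\bigcup_tC_t$ is a neighborhood of the identity. Choose (balanced) neighborhoods $W_i$ with $W_i^3\subset W_{i-1}$. Downward induction on $i$ gives $W_i^2\cdots W_k^2\subset W_{i-1}$. The prenorms exist by Markov's theorem \cite[\S3.3]{AT}.
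\end{proof}

We also need a classical coloring, familiar from the study of the square of the sequential fan with $\w_1$ spines.

\begin{lemma}\label{l:c}
There is a function $c:\w_1\times\w_1\to\w$ that is unbounded on $V\times V$ for every uncountable $V\subset\w_1$.
\end{lemma}

\begin{proof}
Choose $c$ so that $c(\cdot,\beta)$ is injective on $\beta$ for every $\beta<\w_1$. Some $\beta\in V$ has infinitely many predecessors in $V$.
\end{proof}

\chapter{Constructing escaping fans}

This chapter proves the necessity part of Theorem~\ref{t:main}. We pass through an auxiliary uniform property, which will also serve for $\Lin(X)$ and $A(X)$.

\section{The property $(U)$}

\begin{definition}\label{d:U}
A space $X$ has the {\em property $(U)$} if the following holds. Let $\E$ be a countable family of closed sets $E\subset X^k\times X^k$ disjoint from the diagonal, where $k=k(E)\in\IN$. Then there are continuous functions $h_i:X\to[0,\infty)$, $i\in\IN$, such that for all $E\in\E$ and $j\in\IN$ there is a continuous pseudometric $d$ on $X$ for which no pair $(a,b)\in E$ satisfies
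\begin{equation}\label{eq:U}
h_i(a_i)\le j\quad\mbox{and}\quad d(a_i,b_i)<1\quad\mbox{for all }i\le k.
\end{equation}
\end{definition}

\begin{proposition}\label{p:U}
If $X$ has the property $(U)$ and is not a $P$-space, then all finite powers of $X$ are normal and $X$ has the majorant property.
\end{proposition}

\begin{proof}
Let $A,B$ be disjoint non-empty closed subsets of $X^k$. Apply $(U)$ to $\E=\{A\times B\}$. Let $d_j$ be the pseudometric corresponding to $j$, and put $D_j(x,y)=\max_{i\le k}d_j(x_i,y_i)$. The continuous function
$$u(x)=\sum_{j\in\IN}2^{-j}\min\{1,D_j(x,B)\}$$
vanishes on $B$. It is positive on $A$, because $D_j(a,B)\ge1$ whenever $a\in A$ and $j\ge\max_{i\le k}h_i(a_i)$. By symmetry there is a continuous function $v$ that vanishes on $A$ and is positive on $B$. The open sets $\{u>v\}$ and $\{v>u\}$ separate $A$ and $B$. So $X^k$ is normal.

Now let $\F$ be a countable family of continuous functions on finite powers of $X$. For $f:X^n\to\IR$ in $\F$ consider the set
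$$E_f=\big\{\big((x,e),(x,z)\big):x\in X^n,\ z\in X,\ \rho(z)|f(x)|\ge1\big\}.$$
It is closed in $X^{n+1}\times X^{n+1}$ and misses the diagonal. Apply $(U)$ to these sets. Given $f$ and $j\ge h_{n+1}(e)$, take the corresponding pseudometric $d$. By \eqref{eq:rho} there is $z$ with $\rho(z)>0$ and $d(e,z)<1$. Then $|f(x)|<1/\rho(z)$ whenever $h_i(x_i)\le j$ for all $i\le n$. Thus
\begin{equation}\label{eq:weak}
\mbox{each $f\in\F$ is bounded on each set $\{h_1\le j\}\times\dots\times\{h_n\le j\}$.}
\end{equation}
Repeat this argument with $\F$ replaced by the family $\{h_i:i\in\IN\}$ of functions of one variable. We get a continuous function $h\ge0$ such that every $h_i$ is bounded on every set $\{h\le j\}$. By \eqref{eq:weak}, $h$ is a majorant of $\F$.
\end{proof}

\section{Escaping fans in free topological groups}

Conjugates of small elements were used to construct non-closed sets in \cite{AOP} and \cite{Ban}. The link between the direct limit property and the normality of powers was found by Tkachenko \cite{Tk}. In the words below, the conjugates keep the letters $a_i$ from cancelling, even after passing to limits in $\beta X$. The powers make the words long.

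\begin{lemma}\label{l:word}
Let $S$ be a set, $e\in S$, $m\in\IN$, and let $a,b,z\in S^k$ with $z_i\ne e$ for all $i$. In the free group over $S$, the support of the element
$$w_m(a,b,z)=\prod_{i=1}^k\big(a_i\,z_ie^{-1}\,a_i^{-1}\big)\big(a_i^{-1}b_i\big)^m$$
contains all $a_i,b_i,z_i$. If $a\ne b$, then $|w_m(a,b,z)|\ge2m$.
\end{lemma}

\begin{proof}
Delete the factors $(a_i^{-1}b_i)^m$ with $a_i=b_i$. Each of the $k$ blocks is now a reduced word. The $i$-th block begins with $a_i$. It ends with $b_i$ if $a_i\ne b_i$, and with $a_i^{-1}$ otherwise. Hence there is a cancellation between the blocks $i$ and $i+1$ only if $a_i=b_i=a_{i+1}$. In that case removing $a_i^{-1}a_{i+1}$ brings together $e^{-1}$ and $z_{i+1}$, which do not cancel. After these removals the word is reduced.

All letters $z_i$ and all factors $(a_i^{-1}b_i)^m$ with $a_i\ne b_i$ survive. The initial letter $a_i$ of a block is removed only if $i>1$ and $a_i=a_{i-1}$. By induction on $i$, every $a_i$ belongs to the support.
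\end{proof}

\begin{proposition}\label{p:FU}
If $X$ is not a $P$-space and $F(X)$ contains no escaping fan, then $X$ has the property $(U)$.
\end{proposition}

\begin{proof}
Let $\E$ be as in Definition~\ref{d:U}, and fix an injective function $m:\E\times\IN\to\IN$. For $E\in\E$ and $j\in\IN$ put $k=k(E)$, $m=m(E,j)$,
$$P_{E,j}=\{(a,b,z)\in E\times X^k:\rho(z_i)\ge1/j\mbox{ for all }i\le k\},\qquad C_{E,j}=w_m(P_{E,j}).$$
The set $P_{E,j}$ is closed in $X^{3k}$. On its closure in $(\beta X)^{3k}$ we still have $z_i\ne e$, since $\rho$ extends continuously to $\beta X$. By Lemma~\ref{l:word} with $S=\beta X$, a point of this closure is sent by $w_m$ into $F(X)$ only if it lies in $X^{3k}$, and hence in $P_{E,j}$. Lemma~\ref{l:closed} shows that $C_{E,j}$ is closed in $F(X)$. All its elements have length at least $2m(E,j)$. So the sets $C_{E,j}$ form an escaping family and avoid the identity. Take $W_i$ and $N_i$ from Lemma~\ref{l:W}.

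For $x\in X$ and $i\in\IN$ put
$$\psi_i(x)=\sup_{z\in X}\ \rho(z)\big(1-N_i(xze^{-1}x^{-1})\big)^+.$$
The function $z\mapsto N_i(xze^{-1}x^{-1})$ is continuous and vanishes at $e$, so $\psi_i(x)>0$ by \eqref{eq:rho}. The identity $xsx^{-1}=(xy^{-1})(ysy^{-1})(xy^{-1})^{-1}$ gives
$$|\psi_i(x)-\psi_i(y)|\le2N_i(xy^{-1}).$$
Hence the functions $h_i=2/\psi_i$ are continuous.

Given $E$ and $j$, define $k$ and $m$ as above and let
$$d(x,y)=m\cdot\max_{i\le k}N_i(x^{-1}y).$$
Suppose that a pair $(a,b)\in E$ satisfies \eqref{eq:U}. For each $i\le k$ we have $\psi_i(a_i)>1/j$, so there is $z_i\in X$ with $\rho(z_i)>1/j$ and $a_iz_ie^{-1}a_i^{-1}\in W_i$. Also $N_i\big((a_i^{-1}b_i)^m\big)\le d(a_i,b_i)<1$. Therefore
$$w_m(a,b,z)\in C_{E,j}\cap W_1^2\cdots W_k^2,$$
contrary to the choice of the sets $W_i$.
\end{proof}

\chapter{Spaces with the majorant property}

In this chapter $X$ is a space with the majorant property whose finite powers are normal. We show that countably many functions on powers of $X$ can be factored simultaneously through a locally compact second countable space. This reduces the study of $p_X$ to the known case (F4).

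\section{Factorization of functions on powers}

\begin{lemma}\label{l:ext}
Every uncountable subset of $X^n$ has an accumulation point.
\end{lemma}

\begin{proof}
Otherwise $X^n$ contains a closed discrete set $D$ of cardinality $\w_1$. Transfer the function $c$ of Lemma~\ref{l:c} to $D\times D$ and extend it continuously to the normal space $X^{2n}$. Let $h$ be a majorant of this extension. For some $j$ the set $V=D\cap\{h\le j\}^n$ is uncountable. But $c$ is bounded on $V\times V$, a contradiction.
\end{proof}

The next proof is a transfinite variant of the argument behind Glicksberg's theorem on pseudocompact products \cite{Gli}.

\begin{lemma}\label{l:sec}
Let $f:X^{n-1}\times X\to\II$ be continuous, and put $\Delta(u,y,y')=|f(u,y)-f(u,y')|$. There is a countable set $S\subset X^{n-1}$ such that, for any $y,y'\in X$, if $\Delta(\cdot,y,y')$ vanishes on $S$ then it vanishes on $X^{n-1}$.
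\end{lemma}

\begin{proof}
If there is no such set, we can recursively choose points $t_\alpha=(u_\alpha,y_\alpha,y'_\alpha)$, $\alpha<\w_1$, such that
$$\Delta(t_\alpha)>0\quad\mbox{and}\quad\Delta(u_\beta,y_\alpha,y'_\alpha)=0\mbox{ for all }\beta<\alpha.$$
These points are distinct. Passing to an uncountable subsequence, we may assume that $\Delta(t_\alpha)\ge\e$ for some $\e>0$ and all $\alpha$. By Lemma~\ref{l:ext} they have an accumulation point $t=(u,y,y')$, and $\Delta(t)\ge\e$.

Let $\delta\le\w_1$ be the least ordinal such that $t$ is an accumulation point of $\{t_\alpha:\alpha<\delta\}$. By minimality, for each $\beta<\delta$ the point $t$ lies in the closure of $\{t_\alpha:\beta<\alpha<\delta\}$. Hence $\Delta(u_\beta,y,y')=0$. Since $u$ lies in the closure of $\{u_\beta:\beta<\delta\}$, we obtain $\Delta(t)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{t:fact}
Let $\F$ be a countable family of continuous $\II$-valued functions on finite powers of $X$. There are a locally compact second countable space $Y$ and a continuous map $\pi:X\to Y$ with dense image such that each $f:X^n\to\II$ in $\F$ has the form $\hat f\circ\pi^n$ for a continuous function $\hat f:Y^n\to\II$.
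\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:sec} to each $f\in\F$, letting each of its variables in turn play the role of $y$. This gives countably many functions $\Delta$ and countably many sections $f(s,\cdot):X\to\II$ with $s\in S$. Let $q:X\to\II^\w$ be the diagonal product of these sections. Let $d(y,y')$ be the distance between $q(y)$ and $q(y')$ in a fixed compatible metric on $\II^\w$. For each of our functions $\Delta$, the equality $d(y,y')=0$ implies $\Delta(u,y,y')=0$.

For each $\Delta$ and each rational $\e>0$ define
$$g_{\Delta,\e}(u,y,y')=\begin{cases}(\Delta(u,y,y')-\e)^+/d(y,y')&\mbox{if }d(y,y')>0,\\0&\mbox{if }\Delta(u,y,y')<\e.\end{cases}$$
The two cases describe open sets that cover $X^{n+1}$, and the formulas agree on their intersection. So $g_{\Delta,\e}$ is continuous. Let $h$ be a majorant of all these functions. Put $\pi=(q,h):X\to\II^\w\times[0,\infty)$, and let $Y$ be the closure of $\pi(X)$.

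Fix $f:X^n\to\II$ in $\F$, a rational $\e>0$ and $j\in\IN$. Changing one coordinate at a time, we find a constant $C$ such that
\begin{equation}\label{eq:lip}
|f(x)-f(x')|\le n\e+C\sum_{i=1}^nd(x_i,x'_i)\quad\mbox{for all }x,x'\in\{h\le j\}^n.
\end{equation}
Given $y\in Y^n$, take $j$ larger than the $[0,\infty)$-coordinates of $y_1,\dots,y_n$. By \eqref{eq:lip}, for every sufficiently small neighborhood $O$ of $y$ the oscillation of $f$ on the non-empty set $(\pi^n)^{-1}(O)$ is at most $(n+1)\e$. So $f$ has a limit $\hat f(y)$ along the filter generated by these sets. The same estimate shows that $\hat f$ is continuous, and clearly $\hat f\circ\pi^n=f$.
\end{proof}

\section{The multiplication map}

\begin{lemma}\label{l:Ury}
Let $C\subset F(X)$ be a set with closed preimage $p_X^{-1}(C)$, and let $g\in F(X)\setminus C$. There is a function $\varphi:F(X)\to\II$ such that $\varphi(g)=0$, $\varphi(C)\subset\{1\}$ and $\varphi\circ p_X$ is continuous.
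\end{lemma}

\begin{proof}
Let $p_n$ be the restriction of $p_X$ to the normal space $M_n=(X\oplus X^{-1})^n$. We define $\varphi$ on $F_n(X)$ by induction, so that it takes the prescribed values there and $\varphi\circ p_n$ is continuous. The case $n=0$ is trivial.

Suppose that $\varphi$ is defined on $F_{n-1}(X)$. The set $R\subset M_n$ of non-reduced words is the union of the closed sets $R_i=\{v\in M_n:v_{i+1}=v_i^{-1}\}$, $1\le i<n$. On $R_i$ the function $\varphi\circ p_n$ is obtained by deleting two coordinates and applying $\varphi\circ p_{n-2}$. Hence $\varphi\circ p_n$ is already defined and continuous on $R$. Extend it by $1$ on $p_n^{-1}(C)$ and by $0$ on $p_n^{-1}(g)$. This is consistent and gives a continuous function on a closed subset of $M_n$. By the Tietze--Urysohn theorem it extends to a continuous function $M_n\to\II$. Since $p_n$ maps $M_n\setminus R$ bijectively onto $F_n(X)\setminus F_{n-1}(X)$, this extension defines $\varphi$ on $F_n(X)$.
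\end{proof}

\begin{theorem}\label{t:quot}
The map $p_X:M(X)\to F(X)$ is quotient.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:Ury} it suffices to show that a function $\varphi:F(X)\to\II$ is continuous whenever $\varphi\circ p_X$ is. The space $M(X)$ is a countable sum of finite powers of $X$. Theorem~\ref{t:fact} gives a continuous map $\pi:X\to Y$ with dense image into a $k_\w$-space, and a continuous function $\Phi:M(Y)\to\II$ with $\Phi\circ M\pi=\varphi\circ p_X$. Here $M\pi$ applies $\pi$ to each letter.

The identities
$$\Phi(v\,y\,y^{-1}v')=\Phi(vv')=\Phi(v\,y^{-1}y\,v')$$
hold when $y$ and all letters of the words $v,v'$ come from $\pi(X)$. By density and continuity they hold for all $y\in Y$ and $v,v'\in M(Y)$. Consequently $\Phi=\hat\varphi\circ p_Y$ for some function $\hat\varphi:F(Y)\to\II$, which is continuous by (F4). Then $\varphi=\hat\varphi\circ F\pi$ is continuous as well.
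\end{proof}

\chapter{Free objects of Topological Algebra}

\section{Free topological groups}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The implication $(1)\Ra(2)$ is part of Lemma~\ref{l:esc}, and $(2)\Ra(3)$ follows from Propositions~\ref{p:FU} and \ref{p:U}. Condition (4) always implies (1), because $p_X$ maps the $n$-th summand of $M(X)$ into $F_n(X)$. If $X$ is not a $P$-space, then $(3)\Ra(4)$ by Theorem~\ref{t:quot}. If $X$ is a $P$-space, then all $F_\sigma$-subsets of $F(X)$ are closed by (F5), and (1) follows from (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:k}]
The implication $(1)\Ra(2)$ follows from (F2) and (F7). Assume (2). Being a non-discrete $k$-space, $X$ is not a $P$-space. By Lemma~\ref{l:esc}, $F(X)$ contains no escaping fan. So Theorem~\ref{t:main} gives (3). Under (3) the space $M(X)$ is a $k$-space (resp.\ sequential), and by Theorem~\ref{t:quot} so is its quotient image $F(X)$.
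\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Asc}]
All finite powers of $X$ are normal by (F2).

For the ``if'' part, note that $p_X$ is quotient by Theorem~\ref{t:quot}, and that the topological sum $M(X)$ is Ascoli (resp.\ a $k_\IR$-space). Quotient maps clearly preserve the $k_\IR$-property. In the Ascoli case, take a compact set $K\subset C_k(F(X))$ and a point $g_0\in F(X)$. The compact set $\{f\circ p_X:f\in K\}$ is equicontinuous. Hence the function $g\mapsto\sup_{f\in K}|f(g)-f(g_0)|$ has continuous composition with $p_X$, and so is continuous. Thus $K$ is equicontinuous at $g_0$.

Conversely, let $F(X)$ be Ascoli, which includes the $k_\IR$ case. By (F5) and (F7), $X$ is not a $P$-space. By Lemma~\ref{l:esc} and (F7), $F(X)$ contains no escaping fan. Theorem~\ref{t:main} shows that $X$ has the majorant property and that $p_X$ is quotient.

To pass from $F(X)$ to $X^n$ we use the Magnus expansion. Consider the free associative unital $\IR$-algebra over the set $X$, modulo the monomials of degree greater than $n$. The map $x\mapsto1+x$ extends to a homomorphism of $F(X)$ into its group of units. Regard a function $f:X^n\to\IR$ as a linear functional on the homogeneous part of degree $n$. Let $Tf(g)$ be its value at the degree $n$ component of the image of $g$. Then
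$$Tf(x_1\cdots x_n)=f(x_1,\dots,x_n).$$
For fixed signs $\e_1,\dots,\e_m$, the number $Tf(x_1^{\e_1}\cdots x_m^{\e_m})$ is a fixed linear combination of the values $f(x_{i_1},\dots,x_{i_n})$. By (F1), each compact subset of $F(X)$ lies in the image of a compact subset of $M(X)$. Hence $T$ preserves continuity on compact sets. Since $p_X$ is quotient, $T$ is also a continuous operator $C_k(X^n)\to C_k(F(X))$. Restricting the extended functions back to $X^n$, we see that $X^n$ is Ascoli, and that it is a $k_\IR$-space if $F(X)$ is.
\end{proof}

\section{Free linear topological spaces}

In this section and the next we use the following observation: a sum $\sum_{i=1}^k3^i\e_i$ with $\e_i\in\{-1,0,1\}$ is a non-zero multiple of $3$ unless all $\e_i$ vanish.

\begin{lemma}\label{l:LU}
If $\Lin(X)$ contains no escaping fan, then $X$ has the property $(U)$.
\end{lemma}

\begin{proof}
Given $\E$, choose an injective function $m:\E\times\IN\to\IN$ with $m(E,j)\ge k(E)$. For $E$ and $j$ put $k=k(E)$, $m=m(E,j)$ and
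$$w(a,b)=\sum_{i=1}^k\Big(\frac1j\,a_i+3^im\,(b_i-a_i)\Big),\qquad a,b\in(\beta X)^k.$$
The coefficient of a point $\xi\in\beta X$ is $\nu/j+m\sum_i3^i\e_i$. Here $\nu\le k$ is the number of indices with $a_i=\xi$, and $\e_i$ is the coefficient of $\xi$ in $b_i-a_i$. If some $\e_i\ne0$, this coefficient has absolute value at least $3m-k\ge2m$. If all $\e_i$ vanish and $\xi$ is among the points $a_i,b_i$, then $\nu\ge1$. So the support of $w(a,b)$ contains all $a_i,b_i$, and $|w(a,b)|\ge2m$ for $a\ne b$. By Lemma~\ref{l:closed}, the sets $C_{E,j}=w(E)$ form an escaping family avoiding zero. Take balanced $W_i$ and prenorms $N_i$ from Lemma~\ref{l:W}.

The functions $\psi_i(x)=\sum_{l\in\IN}2^{-l}(1-N_i(x/l))^+$ are continuous and positive. Put $h_i=1/\psi_i$. If $h_i(x)\le j$, then $\psi_i(x)>2^{-j}$, so $x/l\in W_i$ for some $l\le j$. Hence $x/j\in W_i$. Now let $d(x,y)=3^km\max_{i\le k}N_i(y-x)$. A pair $(a,b)\in E$ satisfying \eqref{eq:U} would give $w(a,b)\in C_{E,j}\cap\sum_{i\le k}(W_i+W_i)$, which is impossible.
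\end{proof}

\begin{lemma}\label{l:XR}
If $X$ satisfies condition \textup{(2)} of Theorem~\ref{t:Lin}, then so does $X\times\IR$.
\end{lemma}

\begin{proof}
Multiplication by $\IR^n$ preserves $k$-spaces and sequential spaces. Let $\F$ be a countable family of continuous functions on powers of $X\times\IR$. Take a majorant $h$ of all continuous functions $x\mapsto\max\{|f(x,t)|:t\in[-l,l]^n\}$, where $f\in\F$ and $l\in\IN$. Then $(x,t)\mapsto h(x)+|t|$ is a majorant of $\F$.

It remains to prove that $X^n\times\IR^n$ is normal. This is clear for discrete $X$. Otherwise the $k$-space $X$ is not a $P$-space, and we show that $X^n$ is countably paracompact. Let $(D_l)_{l\in\IN}$ be a decreasing sequence of closed subsets of $X^n$ with empty intersection. The set $E=\bigcup_lD_l\times\{\rho\ge1/l\}$ is closed and misses $X^n\times\{e\}$. Take a continuous function $f:X^{n+1}\to\II$ equal to $1$ on $E$ and to $0$ on $X^n\times\{e\}$. Write $f=\hat f\circ\pi^{n+1}$ as in Theorem~\ref{t:fact}, and let $Y$ be the increasing union of compact sets $K_j$.

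By density, $\hat f$ vanishes on $Y^n\times\{\pi(e)\}$. So for each $j$ there is a neighborhood $O_j$ of $\pi(e)$ with $\hat f<1$ on $K_j^n\times O_j$. By \eqref{eq:rho}, there are $z$ and $l$ with $\pi(z)\in O_j$ and $\rho(z)\ge1/l$. For this $l$ the set $D_l$ misses the closed set $H_j=\pi^{-1}(K_j)^n$. It follows that the open sets
$$X^n\setminus\bigcup\{H_j:j\le l,\ H_j\cap D_l=\emptyset\}\supset D_l$$
have empty intersection. By Dowker's theorems \cite[\S5.2]{En}, $X^n$ is countably paracompact and $X^n\times\II^n$ is normal. Its $F_\sigma$-subspace $X^n\times(0,1)^n$ is then normal too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Lin}]
$(1)\Ra(2)$. The powers $X^n$ are $k$-spaces (resp.\ sequential) by (F2). If $X$ is discrete, then it is countable by (F6), and any injection $X\to\IN$ is a majorant of every family. Otherwise $X$ is not a $P$-space, and we apply Lemmas~\ref{l:esc} and \ref{l:LU} and Proposition~\ref{p:U}.

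$(2)\Ra(1)$. Let $Z=X\times\IR$. By Lemma~\ref{l:XR} and Theorem~\ref{t:quot}, $M(Z)$ is a $k$-space (resp.\ sequential) and $p_Z$ is quotient. The map $(x,t)\mapsto tx$ extends to a continuous surjective homomorphism $F(Z)\to\Lin(X)$. Let $\tau$ be the corresponding quotient group topology on $\Lin(X)$. It is finer than the free topology, and the composition $Q:M(Z)\to(\Lin(X),\tau)$ is quotient.

By Whitehead's theorem \cite[3.3.17]{En}, the map $\mathrm{id}_\IR\times Q$ is quotient. Scalar multiplication lifts to the continuous map $\IR\times M(Z)\to M(Z)$ that rescales the real coordinate of each letter. Hence $\tau$ is a linear topology. The inclusion $X\to(\Lin(X),\tau)$ is continuous, so $\tau$ coincides with the free topology. Thus $\Lin(X)$ is a quotient image of $M(Z)$.
\end{proof}

\section{Free topological Abelian groups}

\begin{lemma}\label{l:AU}
If $X$ is cosmic and $A(X)$ contains no escaping fan, then $X$ has the property $(U)$.
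\end{lemma}

\begin{proof}
Take a continuous injection of $X$ into $\II^\w$, and let $\delta\le1$ be the continuous metric on $X$ induced by a compatible metric on $\II^\w$. List the at most countably many isolated points of $X$ as $x_1,x_2,\dots$. Put $\theta(x_l)=1/l$, and $\theta=0$ at non-isolated points. This function is continuous. Consider the closed sets
$$L_j=\{(x,z)\in X^2:\delta(x,z)\ge1/j\}\cup\{(x,x):\theta(x)\ge1/j\}.$$
The second set in this union is finite, and $\delta$ extends to a continuous pseudometric on $\beta X$. So the closure of $L_j$ in $(\beta X)^2$ meets the diagonal only at points of $X^2$.

Given $\E$, fix an injective function $m:\E\times\IN\to\IN$. For $E$ and $j$ put $k=k(E)$, $m=m(E,j)$,
$$P_{E,j}=\{(a,b,z)\in E\times X^k:(a_i,z_i)\in L_j\mbox{ for all }i\le k\},$$
$$w(a,b,z)=\sum_{i=1}^k\big(3^i(z_i-a_i)+3^{k+i}m(b_i-a_i)\big).$$
The coefficient of a point $\xi\in\beta X$ is $\sum_i3^i\e_i+3^km\sum_i3^i\e'_i$, where $\e_i$ and $\e'_i$ are its coefficients in $z_i-a_i$ and $b_i-a_i$. The first sum has absolute value less than $3^{k+1}/2$. So the coefficient vanishes only if all $\e_i,\e'_i$ do, and it has absolute value at least $m$ if some $\e'_i\ne0$. Together with the property of $L_j$ noted above, this shows that Lemma~\ref{l:closed} applies. The sets $C_{E,j}=w(P_{E,j})$ therefore form an escaping family avoiding zero.

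Take $W_i$ and $N_i$ from Lemma~\ref{l:W}, and put
$$\psi_i(x)=\max\Big\{\theta(x),\ \sup_{z\in X}\delta(x,z)\big(1-3^iN_i(z-x)\big)^+\Big\}.$$
When $x$ is replaced by $y$, the supremum changes by at most $\delta(x,y)+3^iN_i(x-y)$. It is positive at every non-isolated point. So $\psi_i$ is continuous and positive, and we put $h_i=2/\psi_i$. If $h_i(x)\le j$, then there is $z$ with $(x,z)\in L_j$ and $3^i(z-x)\in W_i$. Let $d(x,y)=3^{2k}m\max_{i\le k}N_i(y-x)$. A pair in $E$ satisfying \eqref{eq:U} would yield a point of $C_{E,j}\cap\sum_{i\le k}(W_i+W_i)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
1. Finite powers of a cosmic space are normal. If $X$ has the majorant property, then the map $M(X)\to A(X)$ is quotient by Theorem~\ref{t:quot} and (F3). This implies the direct limit property. The converse is trivial for a discrete cosmic space, which is countable. A non-discrete cosmic space is not a $P$-space, so the converse follows from Lemmas~\ref{l:esc} and \ref{l:AU} and Proposition~\ref{p:U}.

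2. The ``if'' part follows from (F3). Assume that $A(X)$ is a $k$-space. Then $X$ is a $k$-space with metrizable compact subsets, and so is sequential. Below, convergent sequences are taken injective and are identified with their sets of terms.

\begin{claim}\label{cl:seq}
There is no disjoint family of $\w_1$ convergent sequences in $X$ whose union $Q$ contains none of their limits and is the increasing union of closed discrete subsets $D_j$ of $X$, $j\in\IN$.
\end{claim}

Suppose that such a family exists. Let $\{s_l\}_{l\in\w}$ be one of its members, with limit $s$. For $x\in Q$ let $r(x)$ be the limit of the member containing $x$. Take $c:Q\times Q\to\w$ as in Lemma~\ref{l:c}, and put
$$T=\{x-r(x)+y-r(y)+j(s_{c(x,y)}-s):j\in\IN,\ x,y\in D_j\}.$$
There are no cancellations in these sums. By (F1), $T$ meets each compact set in a finite set. So $T$ is closed, and $0\notin T$.

Let $W$ be any neighborhood of zero. The set $V=\{x\in Q:x-r(x)\in W\}$ meets every member of the family, so $V\cap D_j$ is uncountable for some $j$. We have $j(s_l-s)\in W$ for all large $l$, and $c$ is unbounded on $(V\cap D_j)^2$. Hence $T$ meets $W+W+W$. This contradiction proves the claim.

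Let $X'$ be the set of non-isolated points of $X$. Suppose that $X'$ has a closed discrete subset of cardinality $\w_1$. Separate its points by a discrete family of open sets, and choose in each of them a sequence converging to the corresponding point. Taking for $D_j$ the set of the first $j$ terms of these sequences, we contradict Claim~\ref{cl:seq}. So the paracompact $\sigma$-space $X'$ is Lindel\"of, and hence cosmic.

The open set $X\setminus X'$ is an $F_\sigma$-set. By Claim~\ref{cl:seq}, a maximal disjoint family of convergent sequences with terms in $X\setminus X'$ is countable. Let $Y$ be the union of $X'$ and this family. Then $Y$ is cosmic. The open discrete set $D=X\setminus Y$ is sequentially closed, and hence closed. So $X=Y\oplus D$, and $A(Y)$ is a $k$-space by (F3). By (F1) it has the direct limit property. The first statement, (F2) and Theorem~\ref{t:k} now show that $F(Y)$ is a $k$-space.
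\end{proof}

\chapter{Some counterexamples}\label{ch:ex}

\section{Spaces with one non-isolated point}

\begin{lemma}\label{l:one}
Let $X$ be a $\sigma$-compact space with a unique non-isolated point $\infty$. Assume that for any neighborhoods $U_l$, $l\in\w$, of $\infty$ there is a neighborhood $V$ of $\infty$ such that $X\setminus V$ is countable and all sets $V\setminus U_l$ are finite. Then $X$ has the majorant property and its finite powers are normal.
\end{lemma}

\begin{proof}
The powers $X^n$ are Lindel\"of, hence normal. Let $\F$ be a countable family of continuous functions on these powers. For $f:X^n\to\IR$ in $\F$, cover $X^n$ by countably many boxes on which $f$ is bounded and whose sides are isolated singletons or neighborhoods of $\infty$. Choose $V$ for the countably many neighborhoods that occur. Let $h$ vanish on $V$ and map $X\setminus V$ injectively into $\IN$.

Each of these neighborhoods contains all but finitely many points of $H=\{h\le j\}$. So the boxes have open traces on $H^n$ when $H$ is given the compact topology in which all points but $\infty$ are isolated. Finitely many of them cover $H^n$, and $f$ is bounded on $H^n$.
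\end{proof}

Non-compact countably compact spaces, such as $\w_1$, can have free groups that are $k$-spaces (see \cite{Tk,DL}). Such spaces are not $\mu$-complete. The next example shows that the network hypothesis in \cite{Ban} is essential even for $\sigma$-compact spaces.

\begin{example}
There is a $\sigma$-compact space $X$ with one non-isolated point such that $F(X)$, $A(X)$ and $\Lin(X)$ are sequential, but $X$ is not a $k_\w$-space.
\end{example}

\begin{proof}
By a {\em line} we mean a row $\w_1\times\{n\}$ or a column $\{\alpha\}\times\w$. Call a subset of $\w_1\times\w$ {\em thin} if it meets each line in a finite set. Thin sets are countable. Let $X=(\w_1\times\w)\cup\{\infty\}$, where the points of $\w_1\times\w$ are isolated and the neighborhoods of $\infty$ are the complements of thin sets. Each line together with $\infty$ is compact, so $X$ is $\sigma$-compact.

A subset of $\w_1\times\w$ that is not covered by finitely many lines contains an infinite thin set. So each compact set lies in the union of $\{\infty\}$ and finitely many lines. In particular, it contains only finitely many columns. Hence $X$ is not hemicompact and is not a $k_\w$-space. On the other hand, for every $\alpha<\w_1$ the closed subspace $X_\alpha=(\alpha\times\w)\cup\{\infty\}$ is a $k_\w$-space, since it meets only countably many lines.

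Any thin sets $B_l$, $l\in\w$, lie in some $X_\alpha$. List the lines meeting $X_\alpha$ as $L_0,L_1,\dots$. The set $\bigcup_l\big(B_l\setminus(L_0\cup\dots\cup L_l)\big)$ is thin and contains all but finitely many points of each $B_l$. So Lemma~\ref{l:one} applies. By Theorems~\ref{t:k} and \ref{t:Lin} and (F3), it remains to show that each $X^n$ is sequential.

Let $A\subset X^n$ be sequentially closed and let $t\in\bar A$. Take a countable elementary submodel $\mathcal M$ of a large $H(\kappa)$ containing $X$, $A$ and $t$, and put $\delta=\mathcal M\cap\w_1$. A basic neighborhood $O$ of $t$ is given by a thin set $B$: it requires $x_i=t_i$ if $t_i\ne\infty$, and $x_i\notin B$ otherwise. Pick $a\in A\cap O$ and let $J=\{i:a_i\notin\mathcal M\}$. For $i\in J$ we have $t_i=\infty$; let $R_i$ be the row containing $a_i$. The finite set $B'=B\cap\mathcal M\cap\bigcup_{i\in J}R_i$ belongs to $\mathcal M$. By elementarity there is $x\in A\cap\mathcal M$ with $x_i=a_i$ for $i\notin J$ and $x_i\in R_i\setminus B'$ for $i\in J$. Then $x\in O$.

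Thus $t$ lies in the closure of $A\cap X_\delta^n$. The countable $k_\w$-space $X_\delta^n$ is sequential, so $t\in A$.
\end{proof}

\begin{corollary}
The statement ``every countable space $X$ for which $F(X)$ is a $k$-space is a $k_\w$-space'' is independent of ZFC.
\end{corollary}

\begin{proof}
Hru\v s\'ak and Shibakov \cite{HS} proved it consistent that every countable sequential group is metrizable or a $k_\w$-space. Countable $k$-spaces are sequential, $F(X)$ is metrizable only for discrete $X$ \cite[\S7.1]{AT}, and $X$ is closed in $F(X)$. So the statement holds in their model.

Now assume $\w_1<\mathfrak p$. Take infinite sets $T_\alpha\subset\w$, $\alpha<\w_1$, that strictly decrease modulo finite sets. Let $X=\w\cup\{\infty\}$, where the points of $\w$ are isolated and the neighborhoods of $\infty$ are generated by the sets $T_\alpha$ and the cofinite sets. Each $X^n$ is countable and has character less than $\mathfrak p$, so it is Fr\'echet--Urysohn. By Lemma~\ref{l:one} and Theorem~\ref{t:k}, $F(X)$ is sequential. (The direct limit property of this group also follows from Sipacheva's theorem.)

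Let $K_l\subset X$, $l\in\w$, be compact. Each $K_l$ meets each set $T_\alpha\setminus T_{\alpha+1}$ in a finite set. Since $\w_1<\mathfrak p$, the sets $T_\alpha$ and $\w\setminus K_l$ have an infinite pseudointersection $P$. The compact set $P\cup\{\infty\}$ lies in no $K_l$. So $X$ is not a $k_\w$-space.
\end{proof}

\section{Summary}

The three earlier characterizations quoted in the introduction are instances of Theorem~\ref{t:main}, because the majorant property takes the following forms.
\begin{itemize}
\item For pseudocompact $X$ it means that all $X^n$ are pseudocompact, since every majorant is bounded.
\item For metrizable $X$ it means that $X$ is separable and locally compact. Indeed, a perfect map $X\to[0,\infty)$ is a majorant of every family. Conversely, separability follows from Lemma~\ref{l:ext}. If a point had no compact neighborhood, then functions unbounded on the members of a countable base at this point would have no majorant.
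\item For countable $X$ with one non-isolated point it means that the neighborhoods of this point form a $P$-filter. One direction is Lemma~\ref{l:one}. For the other, given neighborhoods $U_l$, take a majorant $h$ of functions $f_l$ that vanish on $U_l$ and map $X\setminus U_l$ injectively into $\IN$. Then all sets $\{h\le j\}\setminus U_l$ are finite.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AOP} A.V.~Arhangel'skii, O.G.~Okunev, V.G.~Pestov, {\em Free topological groups over metrizable spaces}, Topology Appl. {\bf 33} (1989), 63--76.

\bibitem{AT} A.~Arhangel'skii, M.~Tkachenko, {\em Topological Groups and Related Structures}, Atlantis Press, Paris, 2008.

\bibitem{Ban} T.~Banakh, {\em Fans and their applications in General Topology, Functional Analysis and Topological Algebra}, arXiv:1602.04857.

\bibitem{DL} R.~Dahmen, G.~Luk\'acs, {\em Long colimits of topological groups II: Free groups and vector spaces}, arXiv:1909.10953.

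\bibitem{En} R.~Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{GM} S.S.~Gabriyelyan, S.A.~Morris, {\em Free topological vector spaces}, Topology Appl. {\bf 223} (2017), 30--49.

\bibitem{Gli} I.~Glicksberg, {\em Stone--\v Cech compactifications of products}, Trans. Amer. Math. Soc. {\bf 90} (1959), 369--382.

\bibitem{Gra} M.I.~Graev, {\em Free topological groups}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 12} (1948), 279--324.

\bibitem{Hag} A.W.~Hager, {\em The $\sigma$-property in $C(X)$}, Comment. Math. Univ. Carolin. {\bf 57} (2016), 231--239.

\bibitem{HS} M.~Hru\v s\'ak, A.~Shibakov, {\em Invariant Ideal Axiom}, Forum Math. Sigma {\bf 10} (2022), e29.

\bibitem{LLL1} F.~Lin, S.~Lin, C.~Liu, {\em The $k_R$-property on free topological groups}, arXiv:1610.02523.

\bibitem{LLL2} F.~Lin, S.~Lin, C.~Liu, {\em The $k$-property and countable tightness of free topological vector spaces}, arXiv:1706.02190.

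\bibitem{MMO} J.~Mack, S.A.~Morris, E.T.~Ordman, {\em Free topological groups and the projective dimension of a locally compact abelian group}, Proc. Amer. Math. Soc. {\bf 40} (1973), 303--308.

\bibitem{Mal} A.I.~Mal'tsev, {\em Free topological algebras}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 21} (1957), 171--198.

\bibitem{PT} V.G.~Pestov, M.G.~Tkachenko, problem in: {\em Unsolved Problems of Topological Algebra}, Shtiintsa, Kishinev, 1985.

\bibitem{PY} V.~Pestov, K.~Yamada, {\em Free topological groups on metrizable spaces and inductive limits}, Topology Appl. {\bf 98} (1999), 291--301.

\bibitem{Sip} O.V.~Sipacheva, {\em The topology of free topological groups}, J. Math. Sci. (N.Y.) {\bf 131} (2005), 5765--5838.

\bibitem{Tk} M.G.~Tkachenko, {\em Free topological groups and inductive limits}, Topology Appl. {\bf 60} (1994), 1--12.

\end{thebibliography}

\end{document}
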